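\documentclass[11pt]{llncs}

\usepackage{amssymb,amsmath}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{\mathop{\mathbb E}\nolimits}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\Nm}{{\mathrm N}}
\newcommand{\eps}{\epsilon}
\newcommand{\lap}{\lessapprox}
\renewcommand{\vec}[1]{\mathbf{#1}}

\begin{document}

\title{On Irreducible Polynomials over Small Fields\\
with Coefficients Prescribed in Arbitrary Positions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that over $\F_2$, and over every finite field of characteristic two, one may prescribe $(2/7-\eps)n$ coefficients of a monic irreducible polynomial of large degree $n$, in any positions and to any values, provided that the constant term is not set to zero. We also obtain an asymptotic formula for the number of such polynomials, with a power-saving error. The previous records, due to Ha, were $n/10$ for $\F_2$ and about $n/4$ for large fields, the latter being the limit of Hayes' estimate for exponential sums over irreducibles. To pass this limit we show that along certain lines the M\"obius function is a product of rational exponential phases. We then cover the relevant sets, almost evenly, by lines for which the modulus of these phases has only small factors. For every field of odd characteristic we obtain $(1/4-\eps)n$.
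\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\F_q$ be a finite field and let $I_q(n)$ be the number of monic irreducibles of degree $n$ in $\F_q[x]$, so that $I_q(n)=q^n/n+O(q^{n/2})$. Given a set $\cI\subseteq\{0,\ldots,n-1\}$ of $l$ positions and values $\vec t=(t_i)_{i\in\cI}$ in $\F_q$, write $I_q(n,\cI,\vec t)$ for the number of these in which $x^i$ has coefficient $t_i$ for all $i\in\cI$. The prescribed coefficients problem asks when this number is positive and how large it is; see Panario~\cite{Panario}.

When $\cI$ consists of the top $l$ positions, Hayes' characters~\cite{Hayes65} and the Riemann hypothesis for curves give an asymptotic formula for $l\le n/2-O(\log n)$, see~\cite{Hsu}. For small $l$ there are exact formulae, for which Granger~\cite{Granger} gave an algorithmic treatment, with particular attention to $q=2$. The last of his open problems, which he orders roughly by increasing interest, asks for existence results in arbitrary positions, ideally with $(1/2-\eps)n$ coefficients prescribed. For $q$ even no more can be expected: if $n$ is even and the $n/2$ coefficients in odd positions vanish, then the polynomial is a square.

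For arbitrary positions, Pollack~\cite{Pollack} allowed $l\le(1-\eps)\sqrt n$. Adapting Bourgain's work on the digits of primes~\cite{Bourgain}, Ha~\cite{Ha} allowed $l\le n/10$ for every $q$, $l\le n/5$ for $q\ge5$, and $l\le n/4-\log_q n-1$ for $q\ge16$. To our knowledge these bounds have not been improved. They rest on Hayes' bound $q^{3n/4}$ for exponential sums over irreducibles~\cite{Hayes66}, which already incorporates the Riemann hypothesis and which exceeds the expected main term once $l\ge n/4$.

In this paper we pass the threshold $n/4$ over every field of characteristic two, and reach it over all others.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, and let $\theta=2/7$ if $q$ is even and $\theta=1/4$ if $q$ is odd. For every $\eps>0$ there is a $\delta>0$ such that the following holds for all sufficiently large $n$. If $l=|\cI|\le(\theta-\eps)n$, $0\in\cI$ and $t_0\ne0$, then
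\[
I_q(n,\cI,\vec t)=\fS\,\frac{q^{n-l}}{n}+O\big(q^{n-l-\delta n}\big),
\]
where the singular series $\fS$, defined in~(\ref{eq:S}), satisfies $1/10\le(1-1/q)\fS\le19/10$.
\end{theorem}

If $0\notin\cI$ one may sum over the non-zero constant terms, which gives the following.

\begin{corollary}
Let $q$ be even and $\eps>0$. For all sufficiently large $n$, any $\lfloor(2/7-\eps)n\rfloor$ coefficients of a monic irreducible of degree $n$ over $\F_q$ may be prescribed, unless the constant term is prescribed to be $0$. For $q$ odd the same holds with $1/4$ in place of $2/7$.
\end{corollary}

The main idea is as follows. As in the asymptotic sieve of Friedlander and Iwaniec~\cite{FI}, the problem reduces to finding cancellation in $\mu(d)$ as $d$ runs over an affine subspace. In characteristic two a `line' $\{d+wu^2\}$, with $u$ varying, has about half the dimension of the ambient space, so it meets our subspace in many points. Along such a line $\mu$ is a product of explicit phases, one for each prime factor of $N=\sqrt{(dw)'}$. For general $N$ we cannot estimate the resulting short sums. However, the direction $w$ is at our disposal, and we show that almost every $d$ lies on the expected number of lines for which $N$ has only small prime factors. On those lines differencing gives a power saving.

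Several ingredients have precedents. Conrad, Conrad and Gross~\cite{CCG} discovered that $\mu$ is structured on inseparable families, and treated characteristic two by lifting to characteristic zero, following Swan~\cite{Swan}; our Lemma~\ref{lem:recip} uses the same lifting. Sawin and Shusterman~\cite{SS} used the lines $\{r+s^p\}$ to prove the twin prime conjecture over $\F_q[x]$ when $q$ is a large power of an odd prime $p$. Their estimates are geometric and need $q$ to be large, which the choice of direction lets us avoid. The differencing is a form of the $q$-van der Corput method of Heath-Brown~\cite{HB} and Graham and Ringrose~\cite{GR}, and Lemma~\ref{lem:fractions} uses the window argument of Bourgain and Ha. We do not reach the proportion $1/2$ and, unlike Ha, we make no claim for small $n$.

In~\S\ref{sec:series} we bound the singular series, settle the case of odd $q$, and reduce the case of even $q$ to a M\"obius sum. In~\S\ref{sec:recip} we compute $\mu$ along lines. The covering is constructed in~\S\ref{sec:cover} and the sums along lines are estimated in~\S\ref{sec:lines}. We close with some open problems in~\S\ref{sec:final}.

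\section{The Singular Series and a Reduction}\label{sec:series}

\subsection{Notation and standard estimates}

Let $\cM_j$ be the set of monic polynomials of degree $j$, let $\cR_j$ be the space of polynomials of degree less than $j$, and put $|f|=q^{\deg f}$. Primes and moduli are monic, $\phi$ is Euler's function, and $\E$ denotes an average. We assume throughout that $0<\eps\le1/100$, $l\le(2/7-\eps)n$, $0\in\cI$, $t_0\neq0$, and that $n$ is large. Implied constants may depend on $q$ and $\eps$, and $\delta$ denotes a positive constant depending on $\eps$, not always the same. We write $X\lap Y$ if $X\ll_\gamma q^{\gamma n}Y$ for every $\gamma>0$. A non-zero polynomial of degree $O(n)$ has $\lap1$ divisors, which we call the divisor bound, and $|g|/\phi(g)\ll\log(2+\deg g)$.

We use two consequences of Weil's theorem.
\begin{description}
\item[(W1)] Call two monic polynomials coprime to $Q$ equivalent if they are congruent mod $Q$ and agree in the $j$ coefficients following the leading one. The classes form a group of order $\phi(Q)q^j$. If $\chi$ is a non-trivial character of this group, then the sum of $\chi(P)$ over the primes of degree $y$ is $\ll(\deg Q+j+1)q^{y/2}$, see~\cite{Hayes65,Hsu}.
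\item[(W2)] Let $K$ be a finite field of characteristic two with non-trivial additive character $\psi$. If $h\in K(t)$ has bounded degree and a pole of odd order, possibly at infinity, then $\sum_t\psi(h(t))\ll|K|^{1/2}$, the poles being omitted~\cite{Moreno}.
\end{description}

Let $A\subseteq\cM_n$ be the set of polynomials with the prescribed coefficients, and fix $f_*\in A$. Then $A=f_*+V$, where $V\subseteq\cR_n$ is spanned by the $x^i$ with $i\notin\cI$, and $|A|=q^{n-l}$.

\subsection{Admissible fractions}

The \emph{digits} of $\xi\in\F_q((1/x))$ are the coefficients $\xi_i$ of $x^{-i-1}$, for $i\ge0$. Put $\Psi(\xi)=\psi(\xi_0)$, where $\psi$ is the canonical additive character of $\F_q$. We call $\xi$ \emph{admissible} if $f\mapsto\Psi(\xi f)$ is trivial on $V$, that is, if $\xi_i=0$ for all $i<n$ outside $\cI$. By a \emph{fraction} we mean a class $a/g$ modulo $\F_q[x]$ with $x\nmid g$, and its \emph{degree} is that of its reduced denominator. Let $\cA(g)$ be the group of admissible fractions whose denominator divides $g$. For $x\nmid g$, orthogonality gives
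\begin{equation}\label{eq:count}
\#\{f\in A: g\mid f\}=\frac{|A|}{|g|}\sum_{\xi\in\cA(g)}\Psi(\xi f_*),\qquad
\#\{f\in V: g\mid f\}=\frac{|A|}{|g|}\,|\cA(g)|.
\end{equation}
Summing over the reduced admissible fractions of degree at most $n/2$, we define
\begin{equation}\label{eq:S}
\fS=\frac{q}{q-1}\sum_{a/g}\frac{\mu(g)}{\phi(g)}\,\Psi(af_*/g).
\end{equation}

\begin{lemma}\label{lem:fractions}
(1) For $r\le n/2$, at most $q^{20r/21}$ admissible fractions have degree at most $r$.\\
(2) For $j\le5n/7$ and $0\le\rho\le20\eps n$ we have
\[
\sum_{g\in\cM_j,\ x\nmid g}\#\{\xi\in\cA(g):\deg\xi>\rho\}\ll q^{j-\rho/21}.
\]
\end{lemma}
\begin{proof}
A non-zero fraction $\xi$ of degree $r$ cannot have $r$ consecutive zero digits, since the fractional part of each $x^i\xi$ is again a non-zero fraction of degree $r$. Hence a fraction of degree at most $r$ is determined by any $2r$ consecutive digits. Let $\ell(k)$ be the least number of elements of $\cI$ in a window of $k$ consecutive positions in $[0,n)$. The number of fractions in (1) is then at most $q^{\ell(2r)}$.

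If $r\le n/4$ there are $k=\lfloor n/2r\rfloor\ge2$ disjoint windows, so $\ell(2r)\le l/k\le6r/7$. If $n/4<r\le3n/10$, the windows at the two ends give $\ell(2r)\le(l+4r-n)/2\le17r/21$. If $r\ge3n/10$ then $l\le20r/21$. This proves (1).

For $n/2<r\le5n/7$, the first $2r$ digits show that at most $q^{l+2r-n}\le q^{r-\eps n}$ admissible fractions have degree $r$. Part (2) follows, since a fraction of degree $r$ lies in $\cA(g)$ for at most $q^{j-r}$ polynomials $g\in\cM_j$.\qed
\end{proof}

In particular, the terms of~(\ref{eq:S}) of degree greater than $\rho$ contribute $O(q^{-\rho/22})$, even in absolute value.

\begin{lemma}\label{lem:positive}
We have $1/10\le(1-1/q)\fS\le19/10$.
\end{lemma}
\begin{proof}
The zero fraction contributes $1$ to the sum in~(\ref{eq:S}). Fix $r^*\ge15$ such that the terms of degree greater than $r^*$ contribute at most $0.05$ in absolute value. It suffices to show that the sum of $|\mu(g)|/\phi(g)$ over the remaining non-zero fractions is at most $0.85$.

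As $n$ is large, $\ell(k)<2k/7$ for $1\le k\le2r^*$. Since $\ell(3)=0$, every non-zero admissible fraction has degree at least $4$. List the admissible fractions of degree at most $r^*$ in order of degree, starting with $0$. If one of degree $r$ occupies a place beyond $q^{j-1}$, then $j\le\ell(2r)<4r/7$, so that
\[
r\ge r_j:=\lfloor7j/4\rfloor+1\ge(7j+1)/4.
\]

Suppose that $q\ge3$. A modulus $g$ of degree $r$ with $x\nmid g$ has at most $q-1$ linear prime factors and at most $r/2$ others, so $\phi(g)\ge(1-1/q)^{q-1}(q^2-1)^{r/2}\ge(q^2-1)^{r/2}/2.72$. Our sum is therefore at most
\[
2.72\,\Big(\frac1{q^2-1}+\sum_{j\ge3}q^j(q^2-1)^{-(7j+1)/8}\Big).
\]
This decreases with $q$, and is less than $0.82$ for $q=3$.

Suppose that $q=2$. A squarefree denominator of degree $4$ is either irreducible or $x+1$ times an irreducible cubic. The digits then have period $5$, $7$ or $15$, and at least two fifths of them are non-zero, so the fraction is not admissible. Thus only degrees $r\ge5$ contribute. Since $(1-2^{-k})^{-1}\le2^{k/15}$ for $k\ge3$, and there is one available prime of each of the degrees $1$ and $2$, we have $\phi(g)\ge2^{14r/15}/2.33$. Our sum is at most
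\[
2.33\,\Big(3\cdot2^{-14/3}+\sum_{j\ge3}2^{j-1-14r_j/15}\Big)<2.33\,(0.119+0.244)<0.85,
\]
where the series is evaluated using $(r_3,r_4,r_5,r_6)=(6,8,9,11)$ and $r_{j+4}=r_j+7$.\qed
\end{proof}

\subsection{The case of odd $q$}

Here we follow Ha, the only new input being Lemma~\ref{lem:positive}. Hayes' estimate~\cite[Theorem 5.3]{Hayes66}, in the form used in~\cite{Pollack,Ha}, is as follows. If $\alpha$ has the same first $n$ digits as a reduced quotient $a/g$ with $\deg g\le n/2$, where $x$ may divide $g$, then
\[
\sum_{P\in\cM_n\text{ prime}}\Psi(\alpha P)=\frac{\mu(g)}{\phi(g)}I_q(n)\,\Psi\big((\alpha-a/g)x^n\big)+O(q^{3n/4}).
\]
For all other $\alpha$ the sum is $O(q^{3n/4})$. Expanding the indicator function of $A$ in the $q^l$ characters trivial on $V$ therefore gives
\[
I_q(n,\cI,\vec t)=q^{-l}I_q(n)\sum_{a/g}\frac{\mu(g)}{\phi(g)}\Psi(-af_*/g)+O(q^{3n/4}),
\]
the sum being over admissible reduced quotients with $\deg g\le n/2$. Those with $g$ squarefree have the form $\xi+c/x$ with $\xi$ a fraction and $c\in\F_q$. As $0\in\cI$, such a quotient is admissible if and only if $\xi$ is. The sum over $c$ produces the factor $1-(q-1)^{-1}\sum_{c\ne0}\psi(-ct_0)=q/(q-1)$. Hence the sum above is $\fS+O(q^{-\delta n})$, and Theorem~\ref{thm:main} follows when $l\le(1/4-\eps)n$.

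\subsection{Reducing the case of even $q$ to a M\"obius sum}

From now on $q$ is even. For $e\in\cM_m$ put $D=n-m$ and
\[
A_e=\{d\in\cM_D: ed\in A\},\qquad V_e=\{v\in\cR_D: ev\in V\}.
\]
The set $A_e$ is either empty or a coset of $V_e$, and it is empty if $x\mid e$. Sums over $e$ will run over the elements of $\cM_m$ coprime to $x$. By the divisor bound,
\begin{equation}\label{eq:pairs}
\sum_e|A_e|\lap|A|.
\end{equation}
The rest of the paper is devoted to the following estimate.

\begin{proposition}\label{prop:mobius}
Uniformly for $0\le m\le2n/7$ we have $\displaystyle\sum_{e}\Big|\sum_{d\in A_e}\mu(d)\Big|\ll|A|q^{-\delta n}$.
\end{proposition}

\noindent{\it Proof of Theorem~\ref{thm:main} for $q$ even, given Proposition~\ref{prop:mobius}.}
The von Mangoldt function satisfies $\Lambda(f)=\sum_{de=f}\mu(d)\deg e$, and its sum over $A$ is $nI_q(n,\cI,\vec t)+O(nq^{n/2})$. The terms with $\deg d>5n/7$ contribute $O(|A|q^{-\delta n})$ by the proposition. To the other terms we apply~(\ref{eq:count}), discarding the fractions of degree greater than $\eps n$ by Lemma~\ref{lem:fractions}(2). A reduced fraction $a/g$ of degree $r\le\eps n$ then contributes $|A|\Psi(af_*/g)$ times
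\[
\sum_{\substack{g\mid d,\ x\nmid d\\ \deg d\le5n/7}}\frac{\mu(d)(n-\deg d)}{|d|}
=\frac{\mu(g)}{|g|}\sum_{i\le5n/7-r}(n-r-i)b_i,
\]
where
\[
\sum_i b_iz^i=(1-z)\prod_{P\mid xg}\big(1-(z/q)^{\deg P}\big)^{-1}.
\]
Cauchy's estimate on $|z|=\sqrt q$ gives $|b_i|\lap q^{-i/2}$. Moreover $\sum b_i=0$ and $-\sum ib_i=|xg|/\phi(xg)$. The factor above is thus $\frac{q}{q-1}\mu(g)/\phi(g)+O(q^{-n/5})$. Summing over the at most $q^{\eps n}$ fractions gives $|A|(\fS+O(q^{-\delta n}))$, as required.\qed

\section{The M\"obius Function in Characteristic Two}\label{sec:recip}

Every polynomial can be written uniquely as $f=f_0^2+xf_1^2$. We put $\partial f=f_1$, so that $f'=(\partial f)^2$. The map $\partial$ is additive, its kernel consists of the squares, and
\[
\partial(u^2f)=u\,\partial f,\qquad\partial(dw)=d_0w_1+d_1w_0.
\]
If $d\in\cM_D$ and $w\in\cM_\eta$ with $D+\eta$ odd, then $N=\partial(dw)$ is monic of degree $(D+\eta-1)/2$. It is unchanged when $d$ is replaced by $d+wu^2$.

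Let $P\nmid w$ be a prime with a root $\gamma$, and let $\psi_P$ be the canonical additive character of $\F_q(\gamma)$. Expand
\[
d/w=c_0+c_1(x-\gamma)+c_2(x-\gamma)^2+c_3(x-\gamma)^3+\cdots.
\]
Since $(d/w)'=N^2/w^2$, we have $c_1=0$ if and only if $P\mid N$. In that case $c_3\ne0$ if and only if $P^2\nmid N$. We interpret $\psi_P$ of a quotient with vanishing denominator as $0$.

\begin{lemma}\label{lem:recip}
Let $d\in\cM_D$ and $w\in\cM_\eta$ with $D+\eta$ odd. Suppose that $N=\partial(dw)$ is squarefree and coprime to $w$. Then $w$ is squarefree and
\[
\mu(d)\mu(w)=\pm\prod_{P\mid N}\psi_P\Big(\frac{c_2^3}{c_3^2c_0}\Big),
\]
where the sign depends only on $q$, $D$ and $\eta$.
\end{lemma}
\begin{proof}
From $N^2=d'w+dw'$ we see that $w$ is squarefree and coprime to $d$, and that $d$ is squarefree if and only if it is coprime to $N$. If it is not then both sides vanish, so assume that it is.

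Let $\cO$ be the ring of integers of the unramified extension of $\Q_2$ with residue field $\F_q$. A unit $1+4z$ is a square if and only if $\psi(z\bmod2)=1$. We may therefore choose a character $\chi:\cO^\times\to\{\pm1\}$ with $\chi(1+4z)=\psi(z\bmod2)$. Let $F\in\cO[x]$ be a monic lift of a squarefree $f$. Swan's theorem~\cite[Theorem 1]{Swan} states that $\mathrm{disc}\,F$ is a square if and only if $\mu(f)=(-1)^{\deg f}$. As $F$ splits in an unramified extension, $\mathrm{disc}\,F$ is a square times an element of $1+4\cO$. Hence $\mu(f)=(-1)^{\deg f}\chi(\mathrm{disc}\,F)$.

Choose monic lifts $\tilde d$ and $\tilde w$, and write $\tilde d'\tilde w-\tilde d\tilde w'=(D-\eta)G$. Then $G$ is monic and reduces to $N^2$. Let $\Nm_F$ denote the norm from $\cO[x]/(F)$ to $\cO$. With signs depending only on the degrees,
\[
(D-\eta)^{D+\eta}\,\Nm_G(\tilde d\tilde w)=\pm\Nm_{\tilde d}(\tilde d'\tilde w)\,\Nm_{\tilde w}(\tilde d\tilde w')
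=\pm\,\mathrm{disc}\,\tilde d\cdot\mathrm{disc}\,\tilde w\cdot\mathrm{Res}(\tilde d,\tilde w)^2 .
\]
It follows that $\mu(d)\mu(w)=\pm\chi(\Nm_G(\tilde d/\tilde w))$.

By Hensel's lemma $\cO[x]/(G)$ is a product of local algebras, one for each $P\mid N$. Each has the form
\[
B=\cO_P[X]/(X^2+a_1X+a_0),\qquad a_0,a_1\in2\cO_P,
\]
where $\cO_P$ is unramified with residue field $\F_q(\gamma)$, and $X$ is $x$ minus a lift of $\gamma$. We use the same letters $c_i$ for the Taylor coefficients of $\tilde d/\tilde w$ in $X$; both $c_0$ and $c_3$ are units. Since $X^2\in2B$, we have $X^3\equiv-a_0X$ and $X^4\equiv0$ modulo $4$. The derivative of $\tilde d/\tilde w$ vanishes in $B$, so $c_1+2c_2X+3c_3X^2\equiv0\pmod4$. Equivalently,
\[
c_1\equiv3c_3a_0\quad\text{and}\quad2c_2\equiv3c_3a_1\pmod4.
\]
Write $\tilde d/\tilde w=b_0+b_1X$ in $B$. Then $b_0\equiv c_0\pmod2$ and $b_1\equiv c_1-c_2a_1-c_3a_0\equiv c_2a_1\pmod4$. Its norm to $\cO_P$ is
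\[
b_0^2-a_1b_0b_1+a_0b_1^2\equiv b_0^2-b_0c_2a_1^2\equiv b_0^2\Big(1+\frac{4c_2^3}{c_3^2c_0}\Big)\pmod8 .
\]
Finally, the norm of $1+4z$ from $\cO_P$ to $\cO$ is $1+4\,\mathrm{Tr}\,z$ modulo $8$, which gives the stated factor.\qed
\end{proof}

\section{Covering by Lines with Smooth Moduli}\label{sec:cover}

Fix $m\le2n/7$ and set
\[
L=\lceil(2/7-\eps/2)n\rceil,\qquad\eta=D-2L-1,\qquad\nu=L+\eta,\qquad y=\lfloor\eps n/20\rfloor,\qquad\rho=y/2.
\]
Then $\partial(dw)\in\cM_\nu$ for $d\in\cM_D$ and $w\in\cM_\eta$, and
\begin{equation}\label{eq:params}
L-l\ge\eps n/2,\qquad\eta\ge(1/7+\eps)n-3,\qquad m+\eta\ge3n/7.
\end{equation}
Choose integers $y=y_0<y_1<\cdots<y_s\le2y$ with sum $\nu$; note that $1\le s\ll1$. Define a weight on $\cM_\nu$ by
\[
\omega(N)=\begin{cases}\prod_{i=0}^s q^{y_i}/I_q(y_i)&\text{if $N=P_0\cdots P_s$ with $P_i$ prime of degree $y_i$,}\\0&\text{otherwise.}\end{cases}
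\]
This has mean $1$ and satisfies $0\le\omega\lap1$. Put $\Omega(d)=\E_{w\in\cM_\eta}\,\omega(\partial(dw))$. The aim of this section is to prove that $\Omega$ is usually close to $1$ on the sets $A_e$.

\begin{proposition}\label{prop:cover}
We have $\displaystyle\sum_e\sum_{d\in A_e}|\mu(d)|\,|\Omega(d)-1|\lap|A|q^{-\rho}$.
\end{proposition}

\subsection{A decomposition of the weight}

Let $R_Q(N)=\sum_{Q_1\mid(Q,N)}\mu(Q/Q_1)|Q_1|$ be the Ramanujan sum, which is also the sum of $\Psi(aN/Q)$ over reduced residues $a$. For $\deg Q\le\nu$ put $\lambda(Q)=\phi(Q)^{-1}\E_{N\in\cM_\nu}\omega(N)R_Q(N)$. Then $\lambda(1)=1$, and $|\lambda(Q)|\lap1/|Q|$ because $\omega\lap1$. Define
\[
\omega^\sharp=\sum_{\deg Q\le n/7}\lambda(Q)R_Q,\qquad\omega^\flat=\omega-\omega^\sharp .
\]
Expanding $R_Q$ gives $\omega^\sharp(N)=\sum_{Q\mid N,\ \deg Q\le n/7}\lambda^*(Q)$ with $|\lambda^*(Q)|\lap1$. Hence $|\omega^\flat|\lap1$, and taking means shows that $\sum\lambda^*(Q)/|Q|=1$.

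\begin{lemma}\label{lem:sharp}
For squarefree $d\in\cM_D$ we have $|\E_{w\in\cM_\eta}\omega^\sharp(\partial(dw))-1|\lap q^{-\eps n}$.
\end{lemma}
\begin{proof}
Let $k=\lfloor\eta/2\rfloor$ and let $Q$ have degree $j\le n/7$. The probability that $Q\mid\partial(dw)$ differs from $1/|Q|$ by at most $1/|Q|$ times the number of non-zero residues $a$ for which $\Psi(a(d_0w_1+d_1w_0)/Q)=1$ for all $w_0,w_1\in\cR_k$. For such an $a$, the remainders $b_0,b_1$ of $ad_0,ad_1$ modulo $Q$ have degree less than $j-k$.

As $d$ is squarefree, $d_0$ and $d_1$ are coprime. Hence $(b_0,b_1)\ne(0,0)$, and this pair together with $Q$ determines $a$. Now $Q$ divides $d_0b_1+d_1b_0$. This polynomial is non-zero, since otherwise $(b_0,b_1)$ would be a multiple of $(d_0,d_1)$, whose degree is too large. By the divisor bound there are $\lap q^{2(j-k)}$ pairs $(Q,a)$ with $\deg Q=j$. The total error is thus $\lap q^{n/7-\eta}$, and we conclude by~(\ref{eq:params}).\qed
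\end{proof}

For $u\in\cR_L$ and a function $F$ on $\cM_\nu$, let $E_uF(N)=\E_{h\in\cR_\eta}F(N+uh)$. We write $\|F\|^2$ for the mean of $F^2$ on $\cM_\nu$.

\begin{lemma}\label{lem:flat}
For every non-zero $u\in\cR_L$ we have $\|E_u\omega^\flat\|^2\lap q^{-n/7}$.
\end{lemma}
\begin{proof}
We may assume that $u$ is monic. The $R_Q$ with $Q\mid u$ form an orthogonal basis of the functions of $\gcd(N,u)$, with $\|R_Q\|^2=\phi(Q)$. So $\bar\omega=\sum_{Q\mid u}\lambda(Q)R_Q$ is the mean of $\omega$ conditional on $\gcd(N,u)$. The operator $E_u$ fixes $R_Q$ if $Q\mid u$, and annihilates it if $Q\nmid u$ and $\deg Q\le\eta$. Therefore
\[
E_u\omega^\flat=(E_u\omega-\bar\omega)+\sum_{Q\mid u,\ \deg Q>n/7}\lambda(Q)R_Q .
\]
The last sum has squared norm $\sum\lambda(Q)^2\phi(Q)\lap q^{-n/7}$.

To bound the first term, fix $G\mid u$ and consider the $N=GN_1$ with $\gcd(N,u)=G$. Their cosets modulo $u\cR_\eta$ correspond to the classes of $N_1$ in (W1), with $Q=u/G$ and $j=\nu-\deg u-\eta$. Unless it vanishes identically, $\omega(GN_1)$ is a constant $\lap1$ times the indicator function of products of one prime of each degree $y_i$ not occurring in $G$. Its sum against a non-trivial character thus factorises, and is $\lap q^{\nu/2}$ by (W1). By Parseval's identity, the sum over these cosets of $(q^\eta(E_u\omega-\bar\omega))^2$ is $\lap q^\nu$. Summing over $G$, and noting that there are $q^{\nu-\eta}$ cosets in all, we obtain $\|E_u\omega-\bar\omega\|^2\lap q^{-\eta}\le q^{-n/7}$.\qed
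\end{proof}

\subsection{Proof of Proposition~\ref{prop:cover}}

Let $\cW$ be the set of $w\in\cM_\eta$ of the form $w=w_*b^2$ with $w_*$ squarefree and $\deg b\le\rho$. It contains all but a proportion $O(q^{-\rho})$ of $\cM_\eta$. Put $X(d)=\E_{w\in\cW}\,\omega^\flat(\partial(dw))$. By Lemma~\ref{lem:sharp} we have $|\Omega(d)-1-X(d)|\lap q^{-\rho}$ for squarefree $d$. In view of~(\ref{eq:pairs}) and the Cauchy--Schwarz inequality, it suffices to show that
\begin{equation}\label{eq:variance}
\Sigma:=\sum_e\sum_{d\in A_e}X(d)^2\lap|A|q^{2\rho-\eps n/2}.
\end{equation}

Write $\omega^\flat(x^\nu+M)=\sum_\alpha c(\alpha)\alpha(M)$, where $\alpha$ runs over the characters of $\cR_\nu$. Let $\vartheta$ run over the $q^l$ characters of $\cR_n$ that are trivial on $V$. All these characters take the values $\pm1$. Expanding $X(d)^2$ and the indicator function of $A$, and summing over $d\in\cM_D$, we obtain
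\[
\Sigma\le q^{D-l}\sum_e\E_{w,\tilde w\in\cW}\sum_\vartheta\sum_{\alpha,\tilde\alpha}|c(\alpha)c(\tilde\alpha)|,
\]
where the inner sum is restricted by the condition
\begin{equation}\label{eq:relation}
\vartheta(ev)\,\alpha(\partial(vw))\,\tilde\alpha(\partial(v\tilde w))=1\quad\text{for all }v\in\cR_D.
\end{equation}
By symmetry we may replace $|c(\alpha)c(\tilde\alpha)|$ by $c(\alpha)^2$.

The polynomials $v$ with $\partial(v\tilde w)=0$ are those of the form $\tilde w_*u^2$. In $\cR_D$ there are at most $q^{L+1+\rho}$ of them, so the image of $\cR_D$ under $v\mapsto\partial(v\tilde w)$ has index at most $q^\rho$ in $\cR_\nu$. Hence, for given $\vartheta$ and $\alpha$, at most $q^\rho$ characters $\tilde\alpha$ satisfy~(\ref{eq:relation}). Moreover, on taking $v=\tilde wu^2$ we find that~(\ref{eq:relation}) implies
\begin{equation}\label{eq:relation2}
\vartheta(hu^2)\,\alpha(\Delta u)=1\quad\text{for all }u\in\cR_L,
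\end{equation}
where $h=e\tilde w\in\cR_{m+\eta+1}$ and $\Delta=\partial(w\tilde w)\in\cR_\eta$.

Each pair $(h,\Delta)$ arises from $\lap q^\rho$ triples $(e,w,\tilde w)$. Indeed, there are $\lap1$ factorisations of $h$, and the kernel of $v\mapsto\partial(v\tilde w)$ on $\cR_\eta$ has at most $q^\rho$ elements. The left hand side of~(\ref{eq:relation2}) is a character of $u$, and is also a character of $(h,\Delta)$. The proportion of pairs $(h,\Delta)$ satisfying~(\ref{eq:relation2}) therefore equals the proportion of $u\in\cR_L$ that lie in
\[
Y_\vartheta=\{u\in\cR_L:\vartheta(hu^2)=1\text{ for all }h\in\cR_{m+\eta+1}\}
\]
and for which $\alpha$ is trivial on $u\cR_\eta$. The sum of $c(\alpha)^2$ over the $\alpha$ trivial on $u\cR_\eta$ is $\|E_u\omega^\flat\|^2$. Thus
\[
\Sigma\lap|A|q^{2\rho}\sum_\vartheta q^{-L}\sum_{u\in Y_\vartheta}\|E_u\omega^\flat\|^2 .
\]
We bound the terms $u=0$ trivially and the others by Lemma~\ref{lem:flat}. Since $\sum_\vartheta q^{-L}|Y_\vartheta|=q^l\Pr(hu^2\in V)$, for $h\in\cR_{m+\eta+1}$ and $u\in\cR_L$ chosen uniformly, this gives
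\begin{equation}\label{eq:twoterms}
\Sigma\lap|A|q^{2\rho}\big(q^{l-L}+q^{l-n/7}\Pr(hu^2\in V)\big).
\end{equation}

It remains to estimate the probability. We have $hu^2=(h_0u)^2+x(h_1u)^2$. For some $i\in\{0,1\}$, at least $l/2$ elements of $\cI$ have the parity of $i$. The polynomial $h_i$ is uniform on a space $\cR_k$ with $k+L=n/2+O(1)$ and $k\ge3n/14-1$. If $hu^2\in V$, then $h_iu$ lies in a fixed set of $O(q^{k+L-l/2})$ polynomials, and each non-zero one has $\lap1$ factorisations. Hence
\[
\Pr(hu^2\in V)\lap q^{-l/2}+q^{-k}+q^{-L}\ll q^{-l/2}.
\]
As both $l-L$ and $l/2-n/7$ are at most $-\eps n/2$, the estimate~(\ref{eq:variance}) follows from~(\ref{eq:twoterms}).\qed

\section{Cancellation along Lines}\label{sec:lines}

For $e\in\cM_m$ and $w\in\cM_\eta$ let
\[
S=S(e,w)=\{u\in\cR_L:ewu^2\in V\}.
\]
This is an $\F_q$-vector space of dimension at least $L-l\ge\eps n/2$. The set $A_e$ and the polynomial $\partial(dw)$ are both invariant under $d\mapsto d+wu^2$ for $u\in S$. Put
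\[
T(e,d,w)=\E_{u\in S}\,\mu(d+wu^2).
\]
By a \emph{triple} we shall mean an $(e,d,w)$ with $d\in A_e$, $w\in\cM_\eta$ and $\omega(\partial(dw))\ne0$. For a triple we write $N=\partial(dw)=P_0\cdots P_s$ and $P=P_0$. Since $\omega\lap1$, we have
\[
\sum_e\Big|\sum_{d\in A_e}\mu(d)\Omega(d)\Big|\lap q^{-\eta}\sum_{\text{triples}}|T(e,d,w)|.
\]
Proposition~\ref{prop:mobius} is therefore a consequence of Proposition~\ref{prop:cover} and the following.

\begin{proposition}\label{prop:lines}
We have $\displaystyle\sum_{\text{\rm triples}}|T(e,d,w)|\ll|A|q^{\eta-\delta n}$.
\end{proposition}

By~(\ref{eq:pairs}) there are $\lap|A|q^\eta$ triples. Call a set of triples \emph{negligible} if it has $O(|A|q^{\eta-\delta n})$ elements. Put $\kappa=\lfloor y/(8s+8)\rfloor$, so that $\kappa\gg n$. Let $\gamma$ be a root of $P$ and let $K=\F_q(\gamma)$, a field with $q^y$ elements.

\subsection{Removing exceptional triples}

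\begin{lemma}\label{lem:image}
Let $W\subseteq\cR_n$ be a subspace of dimension at least $y$. For all but at most $nq^{y-\kappa}$ primes $P$ of degree $y$, the image of $W$ modulo $P$ has index at most $q^\kappa$.
\end{lemma}
\begin{proof}
Choose a subspace of $W$ of dimension $y-\kappa$. It injects modulo $P$ unless $P$ divides one of its non-zero elements.\qed
\end{proof}

\begin{lemma}\label{lem:exceptional}
Fix $\iota\in\{0,1\}$ such that at most $l/2$ elements of $\cI$ have the parity of $\iota$. All triples outside a negligible set have the following properties.
\begin{enumerate}
\item[(1)] $N$ is coprime to $w$.
\item[(2)] For $1\le i\le s$, the map $v\mapsto\partial(vw)\bmod PP_i$ is surjective on $V_e$.
\item[(3)] For $1\le i\le s$, the image of $H_i=\{u\in S:P_i^2\mid u\}$ modulo $P$ has index at most $q^\kappa$.
\item[(4)] $P\nmid e$, and there is a subgroup $Z\subseteq K$ of index $\lap q^{2\kappa}$, depending only on $e$ and $P$, such that for each $z\in Z$ some $v\in V_e$ satisfies $ev\equiv x^\iota z(x-\gamma)^2\pmod{(x-\gamma)^4}$.
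\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $N^2=d'w+dw'$, a prime $P_i$ that divides $w$ either divides $d$ or has $P_i^2\mid w$. For fixed $d$, a proportion $O(q^{-y})$ of the $w$ have such a factor of degree at least $y$.

(2) Let $Q$ be a product of primes of degrees $y$ and $y_i$, and let $p(e,w,Q)$ be the proportion of $v\in V_e$ with $Q\mid\partial(vw)$. This is $1/|Q|$ if the map is surjective, and at least $2/|Q|$ otherwise. The number of offending triples is thus at most
\[
2\sum_{e,w,Q}|V_e|\,\big(p(e,w,Q)-1/|Q|\big).
\]
As $w$ is equidistributed modulo $Q^2$, for fixed $v$ the probability over $w$ that $Q\mid\partial(vw)$ is $|\gcd(Q,v_0,v_1)|/|Q|$. This exceeds $1/|Q|$ by at most the sum of $|Q_1|/|Q|$ over the divisors $Q_1\ne1$ of $Q$ with $Q_1^2\mid v$. Summing over $Q$ and using~(\ref{eq:count}), the number of offending triples is
\[
\ll q^\eta\sum_{y\le j\le3y}\ \sum_e\sum_{Q_1\in\cM_j,\ x\nmid Q_1}\frac{|A|}{q^{m+2j}}\,|\cA(eQ_1^2)|.
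\]
By Lemma~\ref{lem:fractions}(1), the fractions of degree at most $\rho$ contribute $\ll|A|q^{\eta+\rho-y}$. By Lemma~\ref{lem:fractions}(2) and the divisor bound, the others contribute $\lap|A|q^{\eta-\rho/21}$.

Note that when (2) holds, exactly $|A_e|/|PP_i|$ elements $d\in A_e$ satisfy $PP_i\mid\partial(dw)$, and exactly $|A_e|/|P|$ satisfy $P\mid\partial(dw)$. Consequently, excluding $\lap q^{y-\kappa}$ primes $P$ for each $(e,w,P_i)$ removes only a negligible set of the triples satisfying (2).

(3) The space $H_i$ depends only on $(e,w,P_i)$, and has dimension at least $\eps n/2-4y\ge y$. Apply Lemma~\ref{lem:image} and the preceding remark.

(4) Call $e$ bad if, for some prime $P$ of degree $y$, the group $\cA(eP^4)$ contains a fraction of degree greater than $126y$. By Lemma~\ref{lem:fractions}(2) and the divisor bound there are $\lap q^{m+4y-6y}$ bad $e$. Separating the fractions in $\cA(e)$ according to whether their degree exceeds $\rho$, we find that
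\[
\sum_{e\text{ bad}}|A_e|\le q^{D-l}\sum_{e\text{ bad}}|\cA(e)|\lap|A|\big(q^{\rho-2y}+q^{-\rho/21}\big).
\]
So we may assume that $e$ is not bad.

For $a\in\{\iota,\iota+2\}$ and $e_1\mid e$ with $\deg e_1\le126y$, let $W_a(e_1)$ be the space of multiples $g$ of $e_1$ with $x^ag^4\in V$. At least $n/4-1-l/2\ge n/10$ positions congruent to $a$ modulo $4$ are not prescribed, so $\dim W_a(e_1)\ge n/10-126y\ge y$. By Lemma~\ref{lem:image}, after excluding $\lap q^{y-\kappa}$ primes we may assume that $P\nmid e$ and that every $W_a(e_1)$ has image of index at most $q^\kappa$ modulo $P$.

Let $J$ be the image of $eV_e$ in $\F_q[x]/(P^4)$, and consider the additive subgroup
\[
C=\{x^\iota u^2\}=\{x^\iota g^4+x^{\iota+2}\tilde g^4\}\subseteq\F_q[x]/(P^4).
\]
Suppose that the character $f\mapsto\Psi(bf/P^4)$ is trivial on $J$. As $eV_e=V\cap e\F_q[x]$, duality shows that $b/P^4+b_1/e$ is admissible for some $b_1$. Since $e$ is not bad, the reduced denominator $e_1$ of $b_1/e$ has degree at most $126y$. The character is then trivial on $x^ag^4$ for all $g\in W_a(e_1)$ and both values of $a$, and hence on a subgroup of $C$ of index at most $q^{2\kappa}$ that depends only on $e_1$. There are $\lap1$ choices of $e_1$, so the characters trivial on $J$ have $\lap q^{2\kappa}$ distinct restrictions to $C$. In other words, $J\cap C$ has index $\lap q^{2\kappa}$ in $C$.

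Finally, if $P\mid u$ then $u^2\equiv u'(\gamma)^2(x-\gamma)^2$ modulo $(x-\gamma)^4$. We may thus take $Z$ to be the set of values $u'(\gamma)^2$ with $P\mid u$ and $x^\iota u^2\in J$.\qed
\end{proof}

\subsection{Differencing}

Consider a triple with the properties in Lemma~\ref{lem:exceptional}. Replacing $d$ by $d+wu^2$ adds $u(\gamma)^2$ to $c_0$ and $u'(\gamma)^2$ to $c_2$, and leaves $c_1$ and $c_3$ unchanged. The same holds at the roots of the other $P_i$. By Lemma~\ref{lem:recip},
\[
\mu(d+wu^2)=\pm\,\Phi_0(u)\Phi_1(u)\cdots\Phi_s(u),
\]
where the sign does not depend on $u$, and $\Phi_i(u)\in\{0,\pm1\}$ depends only on $u$ modulo $P_i^2$. Explicitly,
\[
\Phi_0(u)=F\big(c_0+u(\gamma)^2,\ c_2+u'(\gamma)^2\big),\qquad\text{where }F(a,b)=\psi_P\Big(\frac{b^3}{c_3^2a}\Big).
\]

If a function $\Phi$ with $|\Phi|\le1$ is invariant under a subgroup $H$ of $S$, then for real $G$ the Cauchy--Schwarz inequality gives
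\begin{equation}\label{eq:CS}
\big|\E_{u\in S}\,G(u)\Phi(u)\big|^2\le\E_{h\in H}\E_{u\in S}\,G(u)G(u+h).
\end{equation}
Applying this with $H_1,\ldots,H_s$ in turn removes $\Phi_1,\ldots,\Phi_s$. Let $U$ and $U_i$ be the images of $S$ and $H_i$ in $K^2$ under the additive map $u\mapsto(u(\gamma)^2,u'(\gamma)^2)$. We obtain
\[
|T(e,d,w)|^{2^s}\le B:=\E_{h_1\in U_1,\ldots,h_s\in U_s}\Big|\E_{\vec a\in(c_0,c_2)+U}\prod_{\sigma\in\{0,1\}^s}F(\vec a+\sigma\cdot h)\Big|.
\]

Write $\bar h_i$ for the first coordinate of $h_i$. By Lemma~\ref{lem:exceptional}(3), the projections of $U$ and of each $U_i$ to the first coordinate have index at most $q^\kappa$ in $K$. So the $\bar h_i$ are linearly independent over $\F_2$, except with probability $O(q^{\kappa-y})$. When they are independent, the rational function
\[
\Theta_h(a)=\sum_\sigma\frac1{a+\sigma\cdot\bar h}
\]
has only simple poles, and is non-constant of bounded degree. We shall also use completion: an average over a coset of a subgroup of $K$ of index $k$ is bounded by the sum of the absolute values of $k$ complete averages, each twisted by an additive character trivial on the subgroup.

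Let $U^0=\{z\in K:(0,z)\in U\}$. There are two cases, and which of them occurs depends only on $(e,w,P)$.

\subsubsection{The case $|U^0|\ge q^\kappa$.}
We apply~(\ref{eq:CS}) twice more to the inner average in $B$, with shifts $(0,z_1)$ and $(0,z_2)$, where $z_1,z_2\in U^0$. In characteristic two the second difference of $b^3$ is the constant $z_1z_2(z_1+z_2)$. The fourth power of the inner average is therefore at most
\[
\E_{z_1,z_2\in U^0}\E_a\,\psi_P\big(z_1z_2(z_1+z_2)c_3^{-2}\,\Theta_h(a)\big),
\]
where $a$ runs over a coset of index at most $q^\kappa$. The coefficient of $\Theta_h$ vanishes with probability at most $3q^{-\kappa}$. Otherwise, if the $\bar h_i$ are independent, completion and (W2) bound the average over $a$ by $O(q^{\kappa-y/2})$. Hence $B\ll q^{-\kappa/4}$, and these triples make an acceptable contribution to Proposition~\ref{prop:lines}.

\subsubsection{The case $|U^0|<q^\kappa$.}
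Here we need to average over $d$ as well. We have $|U|\le q^{y+\kappa}$ and $|U_i|\ge q^{y-\kappa}$. After applying the Cauchy--Schwarz inequality, we may therefore enlarge each $U_i$ to $U$ at the cost of a factor $q^{2\kappa}$. This gives
\[
B^2\le q^{2s\kappa}\,\Gamma(c_0,c_2,c_3),\qquad
\Gamma(c_0,c_2,c_3)=\E_{h\in U^{s+1}}\E_{\vec a\in(c_0,c_2)+U}\prod_{\sigma\in\{0,1\}^{s+1}}F(\vec a+\sigma\cdot h).
\]
The function $\Gamma$ is non-negative, being an average of squares, and it no longer involves $P_1,\ldots,P_s$. By our convention it vanishes when $c_3=0$. For fixed $(e,w,P)$ we may thus extend the sum of $\Gamma$ to all $d\in A_e$ with $P\mid\partial(dw)$, of which there are $|A_e|/|P|$.

Let $\beta_0\neq0$ and $\beta_1$ be the values at $\gamma$ of $x^\iota/(ew)$ and of its derivative. For $z\in Z$, adding to $d$ the element $v\in V_e$ of Lemma~\ref{lem:exceptional}(4) fixes $c_0$ and $c_1$, and replaces $(c_2,c_3)$ by $(c_2+\beta_0z,c_3+\beta_1z)$. This permutes the set of $d$ under consideration. We claim that for all $c_0,c_2,c_3$,
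\begin{equation}\label{eq:claim}
\E_{z\in Z}\,\Gamma(c_0,\,c_2+\beta_0z,\,c_3+\beta_1z)\lap q^{2\kappa-y/2}.
\end{equation}

To prove this, fix $h\in U^{s+1}$ and $\vec a=(a,b)\in(c_0,c_2)+U$, and write $\vec a+\sigma\cdot h=(a_\sigma,b_\sigma)$. We may assume that the $\bar h_i$ are independent, and that no $a_\sigma$ is zero. We must then average over $z\in Z$ the value of $\psi_P$ at
\[
\varphi(z)=\sum_\sigma\frac{(b_\sigma+\beta_0z)^3}{(c_3+\beta_1z)^2\,a_\sigma}.
\]
Completion leads to $\lap q^{2\kappa}$ complete averages of $\psi_P(\varphi(z)+\zeta z)$, with $\zeta$ in the annihilator $Z^\perp$ of $Z$.

If $\beta_1=0$ we may assume that $c_3\neq0$, and $\varphi$ is a polynomial in which $z^3$ has coefficient $\beta_0^3c_3^{-2}\Theta_h(a)$. So (W2) applies to every complete average unless $\Theta_h(a)=0$. If $\beta_1\ne0$ then $\varphi(z)=\beta_0^3\beta_1^{-2}\Theta_h(a)z+O(1)$ at infinity. So (W2) applies to every complete average unless $\beta_0^3\beta_1^{-2}\Theta_h(a)\in Z^\perp$. In either case $\lap q^{2\kappa}$ values of $\Theta_h(a)$ are exceptional. Each value is taken $O(1)$ times, and $a$ is uniform on a set of at least $q^{y-\kappa}$ elements, so the exceptions have probability $\lap q^{3\kappa-y}$. This proves~(\ref{eq:claim}).

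It follows that the sum of $B^2$ over the triples in this case is
\[
\lap\sum_{e,w}\ \sum_{\deg P=y}\frac{|A_e|}{|P|}\,q^{(2s+2)\kappa-y/2}\lap|A|q^{\eta-y/4}.
\]
By H\"older's inequality their contribution is acceptable as well. This completes the proof of Proposition~\ref{prop:lines}, and with it the proof of Theorem~\ref{thm:main}.\qed

\section{Final Remarks and Open Problems}\label{sec:final}

The proportion $2/7$ results from three constraints. The elementary count~(\ref{eq:count}) handles divisors $d$ of degree up to about $n-l$, so the M\"obius sums are needed for $m$ up to about $l$. The first term of~(\ref{eq:twoterms}) requires $L>l$, that is, $\eta<n-m-2l$. The second requires the saving in Lemma~\ref{lem:flat}, which is limited by $\eta$, to exceed $l/2$. Together these give $7l/2<n$. We end with three problems.

\vspace{3mm}

\noindent{\bf Problem 1:} For $q$ even, replace $2/7$ by $1/3$. The arguments of~\S\ref{sec:lines} only need the lines to meet $V_e$ in a space of dimension $\gg n$, so the main obstacle is the second term of~(\ref{eq:twoterms}). Beyond $1/3$ the lines are in general too short, and the proportion $1/2$ asked for in~\cite{Granger} appears to need a further idea.

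\vspace{3mm}

\noindent{\bf Problem 2:} Pass the proportion $1/4$ over small fields of odd characteristic $p$. The natural lines are then $\{d+wu^p\}$, whose dimension is only about $1/p$ of that of the ambient space.

\vspace{3mm}

\noindent{\bf Problem 3:} Our $\delta$ is extremely small, because of the $s$ rounds of differencing. Obtain a version of Theorem~\ref{thm:main} that applies to the degrees used in practice, as Ha's bounds do.

\end{document}
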